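\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb}

\title{On tilting complexes that are sums of tensor products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\h}{H}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Loc}{Loc}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\thick}{thick}
\DeclareMathOperator{\RHom}{\mathbf{R}Hom}

\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\ten}{\otimes}
\newcommand{\tenl}{\otimes^{\mathbf{L}}}
\newcommand{\wV}{\widetilde{V}}
\newcommand{\down}{{\downarrow}}

\theoremstyle{plain}
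\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{cor}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{example}[lemma]{Example}
\numberwithin{equation}{section}

\begin{document}

\begin{abstract}
Ladkani proved that $\bigoplus T_p\ten U_p$ is a tilting complex over
$A\ten B$ when $\bigoplus U_p$ is tilting and the $T_p$ are compatible
tilting complexes. We drop both tilting hypotheses. The summands are indexed
by an arbitrary finite poset, along which the $U_p$ may have extensions and
the $T_p$ are semi-orthogonal. For finite-dimensional $B$ we give a necessary
and sufficient condition for the sum to be tilting, which is checked over $A$
and $B$ separately. Ladkani's situation is that of the trivial order. For
interval orders the construction works over arbitrary rings.

We also characterize the sums in which every $T_p$ is tilting. It follows
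that if $A$ and $B$ are connected and one of them is symmetric, then every
tilting complex that is a sum of tensor products comes from Rickard's
original construction.
\end{abstract}

\maketitle

\section*{Introduction}

Derived equivalences of rings are given by tilting
complexes~\cite{Rickard89}, and tensor products are a basic source of such
complexes. Rickard~\cite{Rickard91} proved, under a flatness assumption, that
$T\ten U$ is tilting over $A\ten B$ if $T$ and $U$ are tilting over $A$ and
$B$. Ladkani~\cite[Theorem~1]{Ladkani} allowed the first factor to vary. He
showed that
\[
V=(T_1\ten U_1)\oplus\dots\oplus(T_n\ten U_n)
\]
is tilting if $\bigoplus U_i$ is tilting, every $T_i$ is tilting, and
$\RHom(T_i,T_j)$ is concentrated in degree zero whenever
$\Hom(U_i,U_j)\neq0$. This yields his equivalences between lines, rectangles
and triangles.

Those equivalences have since been extended and applied,
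see~\cite{DLR,Pan,Ueda}, and Asashiba~\cite{Asashiba} has glued tilting
complexes over Grothendieck constructions, which are more general than tensor
products. There are, however, tilting complexes of the shape $V$ that do not
satisfy Ladkani's hypotheses with respect to either factor. Examples are the
higher APR tilts of tensor products~\cite{Lu,MY} and some collections of line
bundles on products of projective lines~\cite{AA}. We know of no earlier
general criterion for such complexes. The K\"unneth formula decides whether
$V$ has self-extensions, so the problem is generation. Counting summands does
not settle it, since a pretilting module of full rank need not be
tilting~\cite{CT}.

We solve this problem whenever the index set carries a partial order such
that positive extensions between the $U_i$ only go downwards, while the $T_i$
have no downward morphisms of any degree. For finite-dimensional $B$,
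Theorem~\ref{t:main} says that a complex $V$ without self-extensions is
tilting if and only if the $U_i$ generate along each of certain antichains,
which are determined by the $T_i$. In the typical case this reads as follows:
the $U_i$ generate along the largest antichains, and the $T_i$ generate along
the chains of a Dilworth decomposition. For the trivial order we recover
Ladkani's theorem together with its converse.

For interval orders, generation follows by induction along a filtration of
$\per A$, and this works over any ring (Theorem~\ref{t:rings}). For a general
poset there is no such filtration. We lift the problem to a truncated dg
endomorphism algebra, and use the vanishing of the self-extensions of $V$ in
the proof that it generates. The partial order cannot simply be omitted:
Example~\ref{ex:sharp} shows that no criterion of this kind holds for
arbitrary families.

Our last result needs no partial order. Theorem~\ref{t:onesided} shows that
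all the $T_i$ are tilting precisely when $V$ has no negative extensions with
its twist by the Nakayama functor of $B$. For symmetric $B$ this gives a
converse to Rickard's theorem.

Section~\ref{sec:results} contains the statements and examples.
Theorem~\ref{t:main} is proved in Section~\ref{sec:main}, and the other
results in Section~\ref{sec:other}.

\section{The results}\label{sec:results}

Algebras are nonzero algebras over a commutative ring $k$, modules are right
modules, and $\ten=\ten_k$. Objects of $\per A\subset\cD(A)$ are always
represented by bounded complexes of finitely generated projectives. Such a
complex $T$ \emph{generates} if $\thick T=\per A$. It is \emph{presilting} if
$\Hom(T,T[r])=0$ for $r>0$, and \emph{exceptional} if this holds for all
$r\neq0$. A generator is \emph{silting} if it is presilting, and
\emph{tilting} if it is exceptional.

We fix a finite set $P$ and complexes $T_p\in\per A$ and $U_p\in\per B$ for
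$p\in P$, and put
\[
V=\bigoplus_{p\in P}T_p\ten U_p\in\per(A\ten B).
\]
For $S\subseteq P$ we write $T_S=\bigoplus_{p\in S}T_p$, and similarly $U_S$.
When $P$ is ordered, we use $T_{>q}$ and $T_{\geq q}$ in the same sense.

\subsection{Tilting complexes indexed by posets}

Let $k$ be a field. The K\"unneth formula gives
\begin{equation}\label{e:kunneth}
\RHom(T_p\ten U_p,T_q\ten U_q)\simeq\RHom(T_p,T_q)\ten\RHom(U_p,U_q).
\end{equation}
Hence $V$ is exceptional if and only if the following holds.
\begin{itemize}
\item[(E)] Whenever $\RHom(T_p,T_q)$ and $\RHom(U_p,U_q)$ are both nonzero,
there is an integer $d_{pq}$ such that they are concentrated in the degrees
$d_{pq}$ and $-d_{pq}$, respectively.
\end{itemize}
In that case $\End V$ is the matrix algebra whose nonzero entries are
\begin{equation}\label{e:endo}
M_{qp}=\Hom(T_p,T_q[d_{pq}])\ten\Hom(U_p,U_q[-d_{pq}]).
\end{equation}

We call a partial order on $P$ \emph{adapted} if
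\begin{itemize}
\item[(A1)] $\Hom(U_p,U_q[r])=0$ for all $r>0$, unless $p>q$;
\item[(A2)] $\RHom(T_p,T_q)=0$ whenever $p>q$.
\end{itemize}
For an antichain $D\subseteq P$, possibly empty, let $\down D$ be the set of
all $p$ with $p\leq d$ for some $d\in D$. We call $D$ \emph{essential} if
$\thick T_{P\setminus\down D}$ contains neither $A$ nor any $T_d$ with
$d\in D$. This notion does not involve the $U_p$. Our criterion is:
\begin{itemize}
\item[(G)] $U_D$ generates for every essential antichain $D$.
\end{itemize}

\begin{thm}\label{t:main}
Let $k$ be a field, $A$ any $k$-algebra and $B$ a finite-dimensional
$k$-algebra. Suppose that $P$ carries an adapted order.
\begin{enumerate}
\item If $V$ is presilting and \textup{(G)} holds, then $V$ generates.
\item If $V$ generates and the $U_p$ are indecomposable and pairwise
non-isomorphic, then \textup{(G)} holds.
\end{enumerate}
Thus, for $U_p$ as in \textup{(2)}, the complex $V$ is tilting if and only if
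\textup{(E)} and \textup{(G)} hold. The matrix algebra~\eqref{e:endo} is then
derived equivalent to $A\ten B$.
\end{thm}

The assumption on the $U_p$ in (2) is only a normalization. Regrouping the
summands of $V$ achieves it and preserves the existence of an adapted order,
see Section~\ref{ssec:suff}.

Let $n$ be the largest size of an antichain in $P$. By Dilworth's
theorem~\cite{Dilworth}, $P$ is a disjoint union of $n$ chains. We fix any
such decomposition $P=C_1\sqcup\dots\sqcup C_n$.

\begin{cor}\label{c:chains}
In the setting of Theorem~\ref{t:main}, let the $U_p$ be indecomposable and
pairwise non-isomorphic, and suppose that $U_D$ generates for every antichain
$D$ of size $n$. Then $V$ is tilting if and only if \textup{(E)} holds and
each of $T_{C_1},\dots,T_{C_n}$ generates.
\end{cor}

If $U_P$ is a basic tilting complex, the trivial order is adapted and the
chains are single points. The corollary then says that Ladkani's conditions
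on the $T_p$ are both sufficient and necessary.

\begin{remark}
Suppose that the $T_p$ are modules, and that the relation
``$\Hom(U_p,U_q[r])\neq0$ for some $r>0$'' is a strict partial order $p>q$.
Then (E) forces (A2). So for such $U_p$, Theorem~\ref{t:main} determines all
the families of modules $T_p$ for which $V$ is tilting.
\end{remark}

\begin{example}
Let $A$ be the Kronecker algebra, so that $\per A\simeq\cD^b(\mathbb{P}^1)$.
Let $B$ be the canonical algebra of type $(2,3)$. The line bundles $L_a$
($a\in\mathbb{Z}$) on its weighted projective line satisfy
\[
\Hom(L_a,L_b)=k[x,y]_{b-a},\qquad \Hom(L_b,L_a[1])=k[x,y]_{b-a-5}^{\,*},
\]
where $\deg x=2$, $\deg y=3$ and $(-)^*$ is the $k$-dual. Take $U_a=L_a$ for
$0\leq a\leq6$, with the relations $0<5$ and $1<6$. The bundles
$L_0,\dots,L_4$ generate. Hence so do all four antichains of size $5$, by the
Koszul sequences $0\to L_a\to L_{a+2}\oplus L_{a+3}\to L_{a+5}\to0$. Put
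\[
T_0=\cO,\quad T_1=T_5=\cO(1),\quad T_6=\cO(2),\quad
T_2=T_3=T_4=\cO\oplus\cO(1).
\]
The only extensions between these go from $T_6$ to $T_q$ with
$q\in\{0,2,3,4\}$, and for these $q$ we have $\RHom(U_6,U_q)=0$. So $V$ is
tilting. Its summands involve three indecomposables over $A$ and seven over
$B$, while these algebras have two and five simple modules. Therefore $V$ is
not of Ladkani's form with respect to either factor.
\end{example}

Given the order, condition (G) depends only on the $U_p$ and on the
inclusions among $\per A$ and the subcategories $\thick T_S$. For arbitrary
families these data do not determine whether an exceptional $V$ is tilting.

\begin{example}\label{ex:sharp}
Let $B=kA_2$. Label the indecomposables $Y_j$ of $\per B$ so that
$Y_{j+3}=Y_j[1]$ and $\Hom(Y_i,Y_j)\neq0$ exactly for $j-i\in\{0,1\}$. Take
$U_i=Y_i$ for $i=0,1,2$.

First let $A=kA_2$ and $T_i=Y_{-i}$. The three summands of $V$ are mutually
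orthogonal. So $V$ is exceptional, but it does not generate, as $A\ten B$ has
four simple modules.

Next let $A=kA_3/\rad^2$, with indecomposable projectives
$Q_0\to Q_1\to Q_2$, and put
\[
T_0=Q_0\oplus Q_2[1],\qquad T_1=Q_0\oplus Q_1,\qquad T_2=Q_1\oplus Q_2 .
\]
Then $V=\bigoplus_{j=0}^2Q_j\ten(Y_j\oplus Y_{j+1})$ is tilting, by Ladkani's
theorem with the factors interchanged. In both cases any two of the $T_i$
generate, and none of them lies in the thick subcategory generated by
another.
\end{example}

\subsection{Arbitrary rings}

A finite poset is an \emph{interval order} if the sets $\{p:p>q\}$, for
$q\in P$, are totally ordered by inclusion. For these posets the construction
requires no finiteness or projectivity assumption.

\begin{thm}\label{t:rings}
Let $A$ and $B$ be arbitrary algebras over a commutative ring $k$. Let
$P=C_1\sqcup\dots\sqcup C_n$ be an interval order, decomposed into chains,
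that satisfies \textup{(A2)}. Suppose that every $T_{C_i}$ generates, and
that $U_D$ generates for every antichain $D$ of size $n$. Then $V$ generates.
It is tilting if and only if each of the complexes
\[
\Hom^\bullet_A(T_p,T_q)\ten\Hom^\bullet_B(U_p,U_q)
\]
has cohomology only in degree zero.
\end{thm}

The case of the trivial order contains~\cite[Theorem~1]{Ladkani}. Indeed,
under the projectivity hypotheses made there, $\Hom^\bullet_B(U_p,U_q)$ is
homotopy equivalent to the projective $k$-module $\Hom(U_p,U_q)$. For general
posets we can treat finite projective algebras over a noetherian base
(Remark~\ref{r:noeth}). We do not know whether Theorem~\ref{t:main}(1) holds
for arbitrary $B$.

\subsection{One-sided complexes and symmetric algebras}

In this subsection $k$ is an algebraically closed field, $A$ and $B$ are
finite-dimensional, and $P$ carries no order. After regrouping the summands
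and moving shifts to the first factor, we may assume that the $T_p$ are
nonzero and that the $U_p$ are indecomposable and pairwise non-isomorphic
\emph{up to shift}. Let $\nu_B=-\tenl_BB^*$ be the Nakayama functor of $B$,
so that $\nu_BV=\bigoplus T_p\ten\nu_BU_p$.

\begin{thm}\label{t:onesided}
Suppose that $A$ is connected and that $V$, written as above, is a tilting
complex. Then all the $T_p$ are tilting complexes if and only if
\[
\Hom(V,\nu_BV[r])=0\quad\text{for all }r<0.
\]
\end{thm}

When the $T_p$ are tilting, $V$ is tilting exactly when $U_P$ generates and
(E) holds. Ladkani's complexes are those with all $d_{pq}=0$, and this cannot
always be arranged by shifting.

\begin{example}
Let $B$ be the cyclic Nakayama algebra with four simple modules and
$\rad^2=0$, with projectives $Q_0\to Q_1\to Q_2\to Q_3\to Q_0$. Let $C$ be
the cone of $Q_3\to Q_0$. Between distinct members of $Q_0,C,Q_1,Q_2$ there
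are morphisms $Q_0\to C$, $Q_0\to Q_1$, $C\to Q_1$, $Q_1\to Q_2$ and
$Q_2\to C[-1]$, and no others in any degree. For $A=kA_2$ we have
$\nu_A^3A\simeq A[1]$, so
\[
A\ten(Q_0\oplus C)\ \oplus\ \nu_AA\ten Q_1\ \oplus\ \nu_A^2A\ten Q_2
\]
satisfies (E) and is tilting. The degrees around the cycle $C,Q_1,Q_2$ add up
to $-1$, so no choice of shifts makes the sum of the second factors
exceptional.
\end{example}

For symmetric algebras the condition in Theorem~\ref{t:onesided} is
automatic, and we obtain a complete classification.

\begin{cor}\label{c:symm}
Let $A$ and $B$ be connected, and let one of them be symmetric. If a tilting
complex $V$ over $A\ten B$ is a direct sum of tensor products of perfect
complexes, then $\add V=\add(T\ten U)$ for tilting complexes $T$ over $A$ and
$U$ over $B$.
\end{cor}

\section{Proof of Theorem~\protect{\ref{t:main}}}\label{sec:main}

\subsection{Supports}

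Let $\cS$ be a set of objects in the derived category of a dg algebra. We
write $\Loc\cS$ for the localizing subcategory that it generates, and
$\cS^\perp$ for the objects $M$ with $\RHom(S,M)=0$ for all $S\in\cS$. We use
the following standard facts, see~\cite{Krause,Neeman92}. Every $M$ lies in a
functorial triangle
\[
M'\to M\to M''\to M'[1],\qquad M'\in\Loc\cS,\quad M''\in\cS^\perp .
\]
If $\cS$ consists of compact objects, then $\cS^\perp$ is localizing, the
functor $M\mapsto M''$ preserves direct sums, and every compact object of
$\Loc\cS$ lies in $\thick\cS$. In particular, $T\in\per A$ generates if and
only if $T^\perp=0$. In general $T^\perp$ is generated, as a localizing
subcategory, by the single object $A''$.

Now let $P$ be a poset. For $X\in\cD(A)$ put
\[
\Sigma(X)=\{p\in P:\RHom(T_p,X)\neq0\},
\]
and let $D(X)$ be the set of maximal elements of $\Sigma(X)$. The next lemma
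holds for any ring $A$.

\begin{lemma}\label{l:support}
\textup{(a)} The essential antichains are the sets $D(X)$ with $X\neq0$.

\textup{(b)} If $T,T'\in\per A$ and $T'\in T^\perp$, then
$\Loc(T\oplus T')\cap T^\perp=\Loc T'$.
\end{lemma}

\begin{proof}
(a) Let $D$ be an antichain and $S=P\setminus\down D$. Then $D(X)=D$ if and
only if $X\in T_S^\perp$ and $\RHom(T_d,X)\neq0$ for all $d\in D$. A perfect
complex $T$ lies outside $\thick T_S$ if and only if $\RHom(T,X)\neq0$ for
some $X\in T_S^\perp$. Apply this to $A$ and to each $T_d$, and take the
direct sum of the resulting objects $X$.

(b) The functor $M\mapsto M''$ attached to $T$ kills $T$ and fixes $T'$. So
it maps $\Loc(T\oplus T')$ into $\Loc T'$, and it is the identity on
$T^\perp$. The other inclusion is clear.
\end{proof}

\subsection{The truncated endomorphism algebra}\label{ssec:R}

In this subsection and the next, $k$ is a field, $B$ is finite-dimensional,
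(A1) holds, and the $U_p$ are indecomposable and pairwise non-isomorphic. We
represent them by minimal complexes and put $U=U_P$ and
\[
R=\tau^{\leq0}\Hom^\bullet_B(U,U).
\]
This is a finite-dimensional dg algebra in degrees $\leq0$. It has
idempotents $e_p$ corresponding to the summands $U_p$, and we put
$e_S=\sum_{p\in S}e_p$. By minimality, the null-homotopic endomorphisms of
$U$ form a nilpotent ideal of $R^0$. Hence
\[
J=R^{<0}\oplus\rad R^0
\]
is a nilpotent dg ideal, and $\bar R=R/J$ is a product of division algebras
indexed by $P$. Let $S_p=e_p\bar R$ be the simple modules.

We use the functors
\[
\pi=-\tenl_RU,\qquad \sigma_q=-\tenl_R\bar Re_q,
\]
both on $\cD(R)$ and on $\cD(A\ten R)$. For $X\in\cD(A)$ we have
$\pi(X\ten e_pR)=X\ten U_p$, and $\sigma_q(X\ten e_pR)=0$ for $p\neq q$.

Let $H_p$ be the left dg $R$-module $\Hom^\bullet_B(U_p,U)/Re_p$. As $U_p$ is
perfect, there is a natural triangle
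\begin{equation}\label{e:triangle}
Me_p\to\RHom_B(U_p,\pi M)\to M\tenl_RH_p\to Me_p[1].
\end{equation}
Condition (A1) says that
\begin{equation}\label{e:H}
e_qH_p\text{ is acyclic unless }p>q.
\end{equation}
Below, an equation such as $Me_p=0$ is meant in the derived category.

\begin{lemma}\label{l:devissage}
Let $W$ be a bounded left dg $R$-module and let $M\in\cD(R)$. If
$S_p\tenl_RW=0$ for every $p$ with $Me_p\neq0$, then $M\tenl_RW=0$.
\end{lemma}

\begin{proof}
Each $\h^iM$ has a finite filtration whose factors are direct sums of modules
$S_p$ with $Me_p\neq0$. So $\h^iM\tenl_RW=0$, and the object
$\tau^{\leq i}M\tenl_RW$ does not depend on $i$. Its cohomology lies in
degrees $\leq i+c$ for a constant $c$, so it is zero. Finally, $M$ is the
homotopy colimit of the $\tau^{\leq i}M$.
\end{proof}

The next lemma expresses in terms of $R$ the condition that $U_D$ generates.

\begin{lemma}\label{l:antichain}
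Let $D$ be an antichain, $I=\down D$ and $\cN=\{M\in\cD(R):Me_I=0\}$.
Consider the condition
\begin{equation}\label{e:vanish}
\pi\text{ and all }\sigma_q\text{ with }q\in I\setminus D
\text{ vanish on }\cN .
\end{equation}

\textup{(a)} If $U_D$ generates, then~\eqref{e:vanish} holds.

\textup{(b)} If~\eqref{e:vanish} holds, then $U_p\in\thick U_D$ for all
$p\notin I$.
\end{lemma}

\begin{proof}
For an idempotent $e$, the map $Me\tenl_{eRe}eR\to M$ has its source in
$\Loc(eR)$, and its cone $C$ satisfies $Ce=0$. If the cohomology of $M$ is
bounded above, so is that of the source and of the cone.

(a) For $p\notin I$ take a triangle $N_p\to e_pR\to K_p$ with
$N_p\in\Loc(e_DR)$ and $K_pe_D=0$. No element of $I$ is strictly greater than
an element of $D\cup\{p\}$. So~\eqref{e:triangle} and~\eqref{e:H} give
\[
K_pe_q\simeq\RHom_B(U_q,\pi K_p)\qquad\text{for all }q\in I .
\]
Taking $q\in D$ shows that $\pi K_p=0$, since $U_D$ generates. Taking all
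$q\in I$ then shows that $K_p\in\cN$. For $M\in\cN$ we have
$\RHom(K_p,M)\simeq Me_p$. Hence no nonzero object of $\cN$ is right
orthogonal to all the $K_p$, and $\cN=\Loc\{K_p:p\notin I\}$. It remains to
note that $\sigma_qK_p=0$ for $q\notin D\cup\{p\}$.

(b) Take a triangle $N\to e_pR\to K$ with $N\in\Loc(e_IR)$ bounded above and
$K\in\cN$. Then $\pi N\simeq U_p$. We have $\sigma_qN=0$ for $q\notin I$ by
construction, and for $q\in I\setminus D$ by~\eqref{e:vanish}. Now take a
triangle $N'\to N\to C$ with $N'\in\Loc(e_DR)$, $Ce_D=0$ and $C$ bounded
above. Then $\sigma_qC=0$ for all $q\notin D$. If $C$ were nonzero, its top
cohomology would have a simple quotient $S_q$. This $q$ would lie outside $D$
and satisfy $\sigma_qC\neq0$. Hence $C=0$ and $U_p\in\Loc U_D$.
\end{proof}

\subsection{A factorization property}

Let $k$ now be algebraically closed, so that $R=\bigoplus_pke_p\oplus J$ as
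complexes and $\sigma_q(X\ten e_qR)=X$. Put
\[
\wV=\bigoplus_{p\in P}T_p\ten e_pR,\qquad\text{so that }\pi\wV=V .
\]
An object $Z$ with $\sigma_qZ\in\Loc T_q$ for all $q$ is assembled from
pieces of $\wV$. Since $R$ may have oriented cycles, these pieces need not
come from a filtration of $Z$. Proposition~\ref{p:factor} deals with this
difficulty.

\begin{lemma}\label{l:filtration}
There are dg ideals $J=J_1\supseteq J_2\supseteq\dots\supseteq J_m=0$ of $R$
such that $JJ_i+J_iJ\subseteq J_{i+1}$ and $\h^*J_i\to\h^*R$ is injective for
all $i$.
\end{lemma}

\begin{proof}
In this proof $J^r$ is the part of $J$ of degree $r$, and $N^r\subseteq J^r$
is the space of cocycles. For an $R^0$-bimodule $M$ put $\fr M=J^0M+MJ^0$.
The differential is $R^0$-bilinear. For $r\leq0$ and $s\geq0$ consider the
subcomplexes
\begin{align*}
I_{r,s}&=J^{<r}\oplus(dJ^{r-1}+\fr^sN^r),\\
I'_{r,s}&=J^{<r-1}\oplus(N^{r-1}+\fr^sJ^{r-1})\oplus d(\fr^sJ^{r-1}).
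\end{align*}
We have $I_{0,0}=J$, and for large $s$ we have $I_{r,s}=I'_{r,0}$ and
$I'_{r,s}=I_{r-1,0}$. So these complexes form a finite descending chain from
$J$ to $0$. The cohomology of each of them injects into
$\h^*J\subseteq\h^*R$.

Multiplication by $J$ on either side increases $s$ by one. This is evident,
except for the product of $x\in J^{-1}$ with $db$, where
$b\in\fr^sJ^{r-1}$. In that case
\[
x\,db=(dx)b-d(xb)\in\fr^{s+1}J^{r-1}+N^{r-1},
\]
and similarly for $(db)x$.
\end{proof}

The second step of the following proof is the usual obstruction argument for
Maurer--Cartan elements, as in Goldman and Millson~\cite{GM}.

\begin{prop}\label{p:factor}
Suppose that $V$ is presilting. Let $Z\in\cD(A\ten R)$ satisfy
$\sigma_qZ\in\Loc T_q$ for all $q$. Then every morphism
$f\colon Z\to A\ten e_tR$, with $t\in P$, factors through an object of
$\Loc\wV$.
\end{prop}

\begin{proof}
\emph{Step 1: a model for $Z$.} By~\eqref{e:kunneth}, each $T_q$ is
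presilting. So $F_q=\tau^{\leq0}\Hom^\bullet_A(T_q,T_q)$ is quasi-isomorphic
to $\Hom^\bullet_A(T_q,T_q)$, and $-\tenl_{F_q}T_q$ is an equivalence from
$\cD(F_q)$ to $\Loc T_q$, see~\cite{Keller94}. Thus $\sigma_qZ$ is isomorphic
to $X_q=Q_q\ten_{F_q}T_q$ for a semi-free dg $F_q$-module $Q_q$.

Represent $Z$ by a semi-free dg module built from shifts of the
$A\ten e_qR$. As a graded module it is $\bigoplus Z_q\ten e_qR$, where
$Z_q=Z\ten_R\bar Re_q$ is a semi-free complex representing $\sigma_qZ$. Its
differential differs from the tensor product differential by an
$(A\ten R)$-linear map with image in $ZJ$.

The complexes $Z_q$ and $X_q$ are homotopy equivalent, so they become
isomorphic after adding contractible complexes. After adding a contractible
summand to $Z$, we may therefore assume that $Z_q$ is the direct sum of $X_q$
and a contractible complex. The homological perturbation
lemma~\cite{Crainic} transfers a nilpotent perturbation of the differential
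along a deformation retraction. It applies here because $J$ is nilpotent.
Writing $F=\prod F_q$ and $Q=\bigoplus Q_q$, we may thus replace $Z$ by a
homotopy equivalent dg module
\[
Z=\bigl(Q\ten_F\wV,\ d_0+\delta\bigr),
\]
where $d_0$ is the tensor product differential and $\delta$ is linear with
image in $ZJ$.

\emph{Step 2: normalizing $\delta$.} Consider the dg algebra
$\Theta=\Hom^\bullet_{A\ten R}(\wV,\wV)$ and its ideals
\[
\Theta_i=\bigoplus_{p,q}\Hom^\bullet_A(T_p,T_q)\ten e_qJ_ie_p .
\]
By Lemma~\ref{l:filtration} and~\eqref{e:kunneth}, $\h^r\Theta_i$ embeds in
$\Hom(V,V[r])$, so it vanishes for $r>0$. Note that
$F\subseteq\tau^{\leq0}\Theta$. Put
\[
\fg_i=\Hom^\bullet_F(Q,Q\ten_F\Theta_i)\ \supseteq\
\fg'_i=\Hom^\bullet_F(Q,Q\ten_F\tau^{\leq0}\Theta_i).
\]
As $\wV$ is finitely generated, $\fg_i$ is the complex of linear
endomorphisms of $Q\ten_F\wV$ with image in $Q\ten_F\wV J_i$, with
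differential $d=[d_0,-]$. The subspace $\fg'_1$ is closed under composition,
and
\[
\fg_1\fg_i+\fg_i\fg_1\subseteq\fg_{i+1},\qquad \fg'_1\cap\fg_i=\fg'_i .
\]
Since $Q$ is semi-free and $\Theta_i/\tau^{\leq0}\Theta_i$ is acyclic,
$\fg_i/\fg'_i$ is acyclic. Put $\fh_i=\fg'_1+\fg_i$. Then
$\fh_i/\fg'_1\simeq\fg_i/\fg'_i$ is acyclic for all $i$, and hence so is
$\fh_i/\fh_{i+1}$.

We have $\delta\in\fh_1$ and $d\delta+\delta^2=0$. Suppose that
$\delta\in\fh_i$. Then $\delta^2\in\fh_{i+1}$, so $\delta$ is a cocycle in
$\fh_i/\fh_{i+1}$. Hence $\delta-dh\in\fh_{i+1}$ for some $h\in\fg_i$ of
degree zero. The map $1+h$ is invertible, and
\[
(1+h)(d_0+\delta)(1+h)^{-1}\equiv d_0+\delta-dh\pmod{\fg_{i+1}} .
\]
So, up to isomorphism of dg modules, we may assume that $\delta\in\fh_{i+1}$.
After finitely many steps we have $\delta\in\fh_m=\fg'_1$.

\emph{Step 3: truncation.} Fix homogeneous bases of the $Q_q$. Let
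$Z_{\geq j}\subseteq Z$ be the sum of the terms $x\ten T_q\ten e_qR$ over the
basis elements $x$ of degree $\geq j$. Both $\delta$ and the differential of
$Q$ have degree one, and their coefficients lie in $\tau^{\leq0}\Theta$. So
they map $Z_{\geq j}$ into $Z_{\geq j+1}$. Therefore the $Z_{\geq j}$ are dg
submodules with union $Z$, and $Z_{\geq j}/Z_{\geq j+1}$ is a direct sum of
objects $(T_q\ten e_qR)[-j]$. It follows that $Z/Z_{\geq j}\in\Loc\wV$ for
every $j$.

As $Z$ is homotopy equivalent to a semi-free module, $f$ is represented by a
map of dg modules. Its target lies in degrees $\leq0$. Since $\wV$ is
bounded, $Z_{\geq j}$ lies in positive degrees for large $j$. For such $j$,
the map $f$ factors through $Z/Z_{\geq j}$.
\end{proof}

\subsection{Sufficiency}\label{ssec:suff}

\begin{proof}[Proof of Theorem~\ref{t:main}(1)]
By Lemma~\ref{l:support}(a), the hypothesis is that $U_{D(X)}$ generates for
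every $X\neq0$. We begin with two reductions.

We may extend scalars to an algebraic closure $\bar k$. Indeed, for a complex
$X$ over $A\ten\bar k$, the set $\Sigma(X)$ is that of its restriction to
$A$, so the hypotheses are preserved. If $V\ten\bar k$ generates and
$Z\in V^\perp$, then $Z\ten\bar k=0$, and hence $Z=0$.

We may also assume that the $U_p$ are indecomposable and pairwise
non-isomorphic. Let $P'$ be the set of isomorphism classes of indecomposable
summands of $U_P$. For $Y\in P'$ let $P(Y)$ be the set of $p$ such that $Y$
is a summand of $U_p$. The complex $\bigoplus_YT_{P(Y)}\ten Y$ has the same
additive closure as $V$. Put $Y<Y'$ if $p<p'$ for all $p\in P(Y)$ and
$p'\in P(Y')$. This is an adapted order on $P'$. If $d\in D(X)$, then every
indecomposable summand of $U_d$ is maximal in the new set $\Sigma(X)$. So (G)
holds for the new family.

We can now use the previous two subsections. Let $t\in D(A)$. Since
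$\Sigma(A)=\{p:T_p\neq0\}$, we have $T_{>t}=0$. Take a triangle
\[
Z\xrightarrow{f}A\ten e_tR\to K\to Z[1]
\]
with $Z\in\Loc\{T_{\geq p}\ten e_pR:p\in P\}$ and $K$ right orthogonal to
this set. Thus
\begin{equation}\label{e:ZK}
\sigma_pZ\in\Loc T_{\geq p}\quad\text{and}\quad Ke_p\in T_{\geq p}^\perp
\qquad\text{for all }p .
\end{equation}

Suppose that $Ke_p\neq0$, and put $D=D(Ke_p)$. Then $U_D$ generates, and
$p\notin\down D$ by~\eqref{e:ZK}. Applying Lemma~\ref{l:antichain}(a) to the
module $S_p$, we get
\begin{equation}\label{e:simples}
\pi S_p=0,\qquad\text{and}\qquad
\sigma_qS_p=0\ \text{ if }q<c\text{ for some }c\in\Sigma(Ke_p).
\end{equation}
The first statement and Lemma~\ref{l:devissage} give $\pi K=0$. So $\pi f$ is
an isomorphism.

Next let $q<c$ and $M=\RHom_A(T_c,K)\in\cD(R)$. If $Me_p\neq0$, then
$c\in\Sigma(Ke_p)$, so $\sigma_qS_p=0$ by~\eqref{e:simples}. By
Lemma~\ref{l:devissage},
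\[
\RHom_A(T_c,\sigma_qK)\simeq\sigma_qM=0 .
\]
Hence $\sigma_qK\in T_{>q}^\perp$ for all $q$. The object
$\sigma_q(A\ten e_tR)$ also lies in $T_{>q}^\perp$, because it vanishes for
$q\neq t$ and $T_{>t}=0$. Therefore
\[
\sigma_qZ\in\Loc T_{\geq q}\cap T_{>q}^\perp=\Loc T_q,
\]
where the equality follows from (A2) and Lemma~\ref{l:support}(b).

By Proposition~\ref{p:factor}, the isomorphism
$\pi f\colon\pi Z\to A\ten U_t$ factors through an object of $\Loc V$. Hence
$A\ten U_t\in\thick V$. This holds for all $t\in D(A)$, and $U_{D(A)}$
generates, so $A\ten B\in\thick V$.
\end{proof}

\begin{remark}\label{r:noeth}
Part (1) remains true if $k$ is a commutative noetherian ring, $A$ is flat
over $k$, and $B$ is finitely generated and projective over $k$. All the
$\Hom$ complexes are then bounded complexes of flat $k$-modules. So the
hypotheses pass to every residue field $\kappa$ of $k$, as they did to
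$\bar k$ above. If $Z\in V^\perp$, it follows that $Z\tenl_k\kappa=0$ for all
$\kappa$, and this implies $Z=0$ by~\cite[Lemma~2.12]{NeemanTower}.
\end{remark}

\subsection{Necessity}

\begin{proof}[Proof of Theorem~\ref{t:main}(2)]
For each indecomposable projective $B$-module $Q$, up to isomorphism, adjoin
to $P$ an element $\omega$ with $T_\omega=0$ and $U_\omega=Q[N]$. Declare the
new elements to be pairwise incomparable and greater than all the old ones.
For large $N$ all the hypotheses are preserved, and neither $V$ nor any
$D(X)$ has changed. We apply Section~\ref{ssec:R} to the enlarged family.

Let $\cL\subseteq\cD(A\ten R)$ be the localizing subcategory generated by the
objects $X\ten e_qR$ with $q\in P$ and $X\in T_{>q}^\perp$. It is generated
by a set. If $p>q$, then $T_{>q}^\perp\subseteq T_{\geq p}^\perp$. Together
with~\eqref{e:H}, this shows that
\begin{equation}\label{e:L}
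G\tenl_RH_p\in T_{\geq p}^\perp\quad\text{and}\quad
\sigma_pG\in T_{>p}^\perp\qquad\text{for all }G\in\cL,\ p\in P .
\end{equation}

\emph{Claim. If $K\in\cD(A\ten R)$ satisfies $Ke_p\in T_{\geq p}^\perp$ for
all $p$, then $K\in\cL$ and $\pi K=0$.}

Take a triangle $G\to K\to C$ with $G\in\cL$ and $C\in\cL^\perp$. The latter
means that
\begin{equation}\label{e:C}
\RHom_A(X,Ce_p)=0\qquad\text{for all }p\text{ and all }X\in T_{>p}^\perp .
\end{equation}
By (A2) we may take $X=T_p$. So $Ce_p$, and hence $Ge_p$, lies in
$T_p^\perp$. Now~\eqref{e:triangle} and~\eqref{e:L} give
$\RHom(T_p\ten U_p,\pi G)=0$ for all $p$. As $V$ generates, $\pi G=0$.
Using~\eqref{e:triangle} and~\eqref{e:L} again, we get
$Ge_p\in T_{\geq p}^\perp$, and therefore $Ce_p\in T_{\geq p}^\perp$. We may
thus take $X=Ce_p$ in~\eqref{e:C}. This gives $C=0$ and proves the claim.

Now let $0\neq X\in\cD(A)$, and put $D=D(X)$ and $I=\down D$. Let
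$M\in\cD(R)$ satisfy $Me_I=0$. For $p\notin I$ we have
$X\in T_{\geq p}^\perp$, so the claim applies to $K=X\ten M$. It gives
$X\ten\pi M=0$, and hence $\pi M=0$. By~\eqref{e:L} it also gives
$X\ten\sigma_qM\in T_{>q}^\perp$ for all $q$. If $q\in I\setminus D$, then
$X\notin T_{>q}^\perp$, which forces $\sigma_qM=0$.

So~\eqref{e:vanish} holds. The new elements $\omega$ do not lie in $I$, and
Lemma~\ref{l:antichain}(b) shows that $\thick U_D$ contains every
indecomposable projective $B$-module. By Lemma~\ref{l:support}(a), this
is~(G).
\end{proof}

\section{Proof of Theorems~\protect{\ref{t:rings}},
\protect{\ref{t:onesided}} and the corollaries}\label{sec:other}

\subsection{Chains and antichains}

Assume (A2), and let $C$ be a chain such that $T_C$ generates. If $C$ is
divided into an initial segment $C'$ and the complementary final segment
$C''$, then Lemma~\ref{l:support}(b) gives
\begin{equation}\label{e:chain}
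T_{C''}^\perp=\Loc T_{C'} .
\end{equation}

\begin{proof}[Proof of Corollary~\ref{c:chains}]
By Theorem~\ref{t:main}, it suffices to show that (G) holds if and only if
all the $T_{C_i}$ generate.

Suppose that they do, and let $X\neq0$. Then $\Sigma(X)$ meets every $C_i$.
Let $d_i$ be the largest element of $\Sigma(X)\cap C_i$. By~\eqref{e:chain},
$X\in\Loc\{T_c:c\leq d_i\}$. So by (A2), no element of $\Sigma(X)$ is greater
than $d_i$. Hence $D(X)=\{d_1,\dots,d_n\}$ is an antichain of size $n$, and
(G) holds.

Conversely, assume (G) and let $X\neq0$. By (A1), the complex $U_{D(X)}$ is
silting, and so is $U_D$ for any antichain $D$ of size $n$. All basic silting
complexes over $B$ have the same number of indecomposable
summands~\cite[Corollary~2.28]{AI}. Thus $D(X)$ has $n$ elements and meets
every $C_i$. It follows that $T_{C_i}^\perp=0$ for all $i$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:rings}]
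For $q\in C_i$ let $\cL_q=\thick\{T_c:c\in C_i,\ c\leq q\}$. By (A2)
and~\eqref{e:chain}, $\cL_q=\per A\cap T_{>q}^\perp$. As $P$ is an interval
order, these subcategories are totally ordered by inclusion. Together with
$0$ they form a filtration
\[
0=\cF_0\subsetneq\cF_1\subsetneq\dots\subsetneq\cF_m=\per A .
\]
We show by induction on $j$ that $X\ten Y\in\thick V$ for all $X\in\cF_j$ and
$Y\in\per B$. No flatness is needed, because $\ten$ is exact in each variable
on homotopy categories of projectives.

Let $j\geq1$, and let $d_i$ be the least element of $C_i$ with
$\cF_j\subseteq\cL_{d_i}$. Then $T_c\in\cF_{j-1}$ for all $c<d_i$ in $C_i$.
The $d_i$ form an antichain. Indeed, if $d_l<d_i$, then
$\cF_j\subseteq\cL_{d_l}\subseteq T_{\geq d_i}^\perp$, and~\eqref{e:chain}
would give $\cF_j\subseteq\cF_{j-1}$.

Every $X\in\cF_j$ lies in the thick subcategory generated by $\cF_{j-1}$ and
$T_{d_i}$. So $X\ten U_{d_i}\in\thick V$ for each $i$, by the induction
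hypothesis. Since $\bigoplus_iU_{d_i}$ generates, this completes the
induction.

The last assertion holds because the complex displayed in the theorem is
isomorphic to $\Hom^\bullet_{A\ten B}(T_p\ten U_p,T_q\ten U_q)$, as all terms
are finitely generated projective.
\end{proof}

\subsection{Theorem~\protect{\ref{t:onesided}} and its corollary}

We need two standard facts on complexes of $\Gamma$-$A$-bimodules, where
$\Gamma$ and $A$ are algebras over a field. First, if $T\in\per A$ is
exceptional, then every algebra homomorphism $\Gamma\to\End T$ is realized by
a bimodule complex isomorphic to $T$ in $\cD(A)$, see~\cite{Keller00}. If $T$
is tilting and $\Gamma=\End T$, this bimodule complex is
invertible~\cite{Rickard91}.

Second, let $\mathbb{X}$ and $\mathbb{Y}$ be bimodule complexes such that
$\RHom_A(\mathbb{X},\mathbb{Y})$ has no negative cohomology. Then every
$\Gamma$-equivariant morphism $\mathbb{X}\to\mathbb{Y}$ in $\cD(A)$ lifts to
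the derived category of bimodules. This follows by taking $\h^0$ in
\[
\RHom_{\Gamma^{\mathrm{op}}\ten A}(\mathbb{X},\mathbb{Y})\simeq
\RHom_{\Gamma^{\mathrm{op}}\ten\Gamma}
\bigl(\Gamma,\RHom_A(\mathbb{X},\mathbb{Y})\bigr).
\]

The idea of proving generation by producing a central element that is not
nilpotent also underlies Kuznetsov's fullness criterion~\cite{Kuznetsov}.

\begin{proof}[Proof of Theorem~\ref{t:onesided}]
By Serre duality over $B$, the complex $\RHom(V,\nu_BV)$ is the direct sum of
the complexes
\[
\Omega_{pq}=\RHom(T_p,T_q)\ten\RHom(U_q,U_p)^* .
\]

Suppose that all the $T_p$ are tilting and that $\RHom(U_q,U_p)\neq0$. Then
$\RHom(T_q,T_p)$ is nonzero too, so by (E) it is concentrated in degree
$d=d_{qp}$. Under the derived equivalence given by $T_q$, both $T_q$ and
$T_p[d]$ become modules. Hence $\RHom(T_p,T_q)$ has cohomology in degrees
$\geq-d$. As $\RHom(U_q,U_p)^*$ lies in degree $d$, the complex $\Omega_{pq}$
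has no negative cohomology.

Conversely, suppose that no $\Omega_{pq}$ has negative cohomology, and fix
$p$. By~\eqref{e:kunneth}, $T_p$ and $U_p$ are exceptional. We must show that
$T_p$ generates.

Let $\Gamma=\End V$, and let $\chi\colon\End U_p\to k$ be the residue map of
this local algebra. A composite $U_p\to U_q[r]\to U_p$ can be invertible only
if $q=p$ and $r=0$. Therefore taking the $(p,p)$ entry and applying
$1\ten\chi$ defines an algebra homomorphism $\Gamma\to\End T_p$. Let
$\mathbb{T}$ be the corresponding complex of $\Gamma$-$A$-bimodules, and let
$\mathbb{V}$ be an invertible complex of $\Gamma$-$(A\ten B)$-bimodules that
realizes $V$. Put $U_p^\vee=\Hom^\bullet_B(U_p,B)$ and
\[
\mathbb{M}=\mathbb{V}\tenl_BU_p^\vee,\qquad
\mathbb{N}=\mathbb{V}\tenl_BU_p^* .
\]
In $\cD(A)$ we have
\[
\mathbb{M}\simeq\bigoplus_qT_q\ten\RHom(U_p,U_q),\qquad
\mathbb{N}\simeq\bigoplus_qT_q\ten\RHom(U_q,U_p)^* .
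\]
Define $\alpha\colon\mathbb{M}\to T_p$ and $\beta\colon T_p\to\mathbb{N}$ in
$\cD(A)$ as follows. Their components at $q\neq p$ are zero, and at $q=p$
they are
\[
x\ten u\mapsto\chi(u)x\qquad\text{and}\qquad x\mapsto x\ten\chi .
\]
They are $\Gamma$-equivariant, by the same observation on composites.
Moreover,
\[
\RHom_A(\mathbb{M},T_p)\simeq\bigoplus_q\Omega_{qp},\qquad
\RHom_A(T_p,\mathbb{N})\simeq\bigoplus_q\Omega_{pq} .
\]
So $\alpha$ and $\beta$ lift to morphisms
$\mathbb{M}\to\mathbb{T}\to\mathbb{N}$ of bimodule complexes.

Apply $\mathbb{V}^{-1}\tenl_\Gamma-$ and then $U_p\ten_B-$ to these
morphisms. Composing with the coevaluation $k\to U_p\ten_BU_p^\vee$ and the
evaluation $U_p\ten_BU_p^*\to k$, we obtain morphisms
\[
A\to A\ten(U_p\ten_BU_p^\vee)\to W\to A\ten(U_p\ten_BU_p^*)\to A
\]
in the derived category of $A$-bimodules. Here
$W=(U_p\ten_B\mathbb{V}^{-1})\tenl_\Gamma\mathbb{T}$, which as a complex of
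right $A$-modules lies in $\Loc T_p$. The composite is multiplication by a
central element $z\in A$.

The functor $(T_p\ten U_p)\tenl_{A\ten B}-$ is the $p$-th summand of
$\mathbb{V}\tenl_{A\ten B}-$. So applying $T_p\ten_A-$ to our sequence gives
\[
T_p\to T_p\ten\End U_p\xrightarrow{\alpha}T_p\xrightarrow{\beta}
T_p\ten(\End U_p)^*\to T_p ,
\]
whose composite is the identity because $\chi(1)=1$. Thus $z$ acts as the
identity on $T_p\neq0$, so it is not nilpotent. As $A$ is connected and
finite-dimensional, $z$ is invertible. Hence $A$ is a direct summand of $W$,
and $T_p$ generates.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:symm}]
We may assume that $B$ is symmetric and that $V$ is written as in
Theorem~\ref{t:onesided}. Then $\nu_BV\simeq V$, so all the $T_p$ are
tilting. Also $U_P$ generates, because $A\ten Y\in V^\perp$ for every
$Y\in U_P^\perp$.

Suppose that $\RHom(U_p,U_q)\neq0$. Its dual is $\RHom(U_q,U_p)$, so in (E)
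we have $d_{qp}=-d_{pq}$. Hence $T_p\oplus T_q[d_{pq}]$ is exceptional. A
silting complex is maximal among presilting
complexes~\cite[Theorem~2.18]{AI}, so $\add T_p=\add T_q[d_{pq}]$.

Since $B$ is connected and $U_P$ generates, these pairs $(p,q)$ form a
connected graph on $P$. After moving shifts to the second factors, all the
$T_p$ therefore have the same additive closure as one tilting complex $T$.
Then $\add V=\add(T\ten U)$ with $U=U_P$. The generator $U$ is exceptional
by~\eqref{e:kunneth}, so it is tilting.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AI}
T.~Aihara and O.~Iyama, \emph{Silting mutation in triangulated categories},
J. Lond. Math. Soc. (2) \textbf{85} (2012), 633--668.

\bibitem{AA}
K.~Altmann and M.~Altmann, \emph{Exceptional sequences of 8 line bundles on
$(\mathbb{P}^1)^3$}, \texttt{arXiv:2108.11806}.

\bibitem{Asashiba}
H.~Asashiba, \emph{Gluing derived equivalences together}, Adv. Math.
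\textbf{235} (2013), 134--160.

\bibitem{CT}
W.~Chang and Q.~Tang, \emph{Tilting completion and full-rank self-orthogonal
modules}, \texttt{arXiv:2608.20722}.

\bibitem{Crainic}
M.~Crainic, \emph{On the perturbation lemma, and deformations},
\texttt{arXiv:math/0403266}.

\bibitem{Dilworth}
R.~P. Dilworth, \emph{A decomposition theorem for partially ordered sets},
Ann. of Math. (2) \textbf{51} (1950), 161--166.

\bibitem{DLR}
Q.~Dong, Y.~Lin and S.~Ruan, \emph{Derived equivalences between one-branch
extensions of ``rectangles''}, \texttt{arXiv:2203.15735}.

\bibitem{GM}
W.~M. Goldman and J.~J. Millson, \emph{The deformation theory of
representations of fundamental groups of compact K\"ahler manifolds}, Publ.
Math. IH\'ES \textbf{67} (1988), 43--96.

\bibitem{Keller94}
B.~Keller, \emph{Deriving DG categories}, Ann. Sci. \'Ecole Norm. Sup. (4)
\textbf{27} (1994), 63--102.

\bibitem{Keller00}
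B.~Keller, \emph{Bimodule complexes via strong homotopy actions}, Algebr.
Represent. Theory \textbf{3} (2000), 357--376.

\bibitem{Krause}
H.~Krause, \emph{Localization theory for triangulated categories},
Triangulated categories, London Math. Soc. Lecture Note Ser., vol.~375,
Cambridge Univ. Press, 2010, pp.~161--235.

\bibitem{Kuznetsov}
A.~Kuznetsov, \emph{Height of exceptional collections and Hochschild
cohomology of quasiphantom categories}, J. Reine Angew. Math. \textbf{708}
(2015), 213--243.

\bibitem{Ladkani}
S.~Ladkani, \emph{On derived equivalences of lines, rectangles and
triangles}, J. Lond. Math. Soc. (2) \textbf{87} (2013), 157--176;
\texttt{arXiv:0911.5137}.

\bibitem{Lu}
X.~Lu, \emph{Tensor products of higher APR tilting modules},
\texttt{arXiv:2211.04962}.

\bibitem{MY}
Y.~Mizuno and K.~Yamaura, \emph{Higher APR tilting preserves
$n$-representation infiniteness}, J. Algebra \textbf{447} (2016), 56--73.

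\bibitem{NeemanTower}
A.~Neeman, \emph{The chromatic tower for $D(R)$}, Topology \textbf{31}
(1992), 519--532.

\bibitem{Neeman92}
A.~Neeman, \emph{The connection between the $K$-theory localization theorem
of Thomason, Trobaugh and Yao and the smashing subcategories of Bousfield and
Ravenel}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{25} (1992), 547--566.

\bibitem{Pan}
S.~Pan, \emph{Relative tilting, interlacing categories and rational Dyck
posets}, \texttt{arXiv:2608.06696}.

\bibitem{Rickard89}
J.~Rickard, \emph{Morita theory for derived categories}, J. London Math. Soc.
(2) \textbf{39} (1989), 436--456.

\bibitem{Rickard91}
J.~Rickard, \emph{Derived equivalences as derived functors}, J. London Math.
Soc. (2) \textbf{43} (1991), 37--48.

\bibitem{Ueda}
T.~Ueda, \emph{On derived equivalences of Nakayama algebras},
\texttt{arXiv:2302.02880}.

\end{thebibliography}

\end{document}
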